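\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\NOdM}{Ne\v{s}et\v{r}il and Ossona de Mendez}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\prt}{par}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A type-space approach to modeling limits of finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
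A \emph{modeling limit} of a sequence of finite structures is a structure on a standard probability space, with Borel definable sets, in which each first-order formula holds with its limiting probability. Gehrke, Jakl and Reggio showed that limits of finite structures can be read as types of a logic with probabilistic quantifiers. The existence of modeling limits resembles a model existence problem for these types. We approach it through Henkin constructions indexed by spaces of first-order types.

We prove that every residual convergent sequence has a modeling limit, as conjectured by \NOdM. So does every convergent sequence with a stable limit theory, which was known in the monadically stable case. In contrast, we construct a convergent sequence of graphs with a dependent limit theory that has no modeling limit, even for formulas in one free variable. The first and last results settle the two statements left open by a recent corrigendum.
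\end{abstract}

\section{Introduction}
A limit theory for finite objects is usually built in two stages. One first completes a space of statistics, and then asks whether the new points are the statistics of anything. For the structural limits of \NOdM{}~\cite{NO20}, the statistics of a finite structure $A$ are its \emph{Stone pairings} with first-order formulas $\phi(v_1,\dots,v_k)$:
\begin{equation}\label{eq:pairing}
\SP{\phi,A}:=\frac{|\phi(A)|}{|A|^k}\qquad\text{\emph{(the density of the set of solutions of $\phi$).}}
\end{equation}
A sequence $(A_n)$ is \emph{$\FO$-convergent} if $\SP{\phi,A_n}$ converges for every $\phi$. The intended limit objects are the \emph{modelings}, structures on a standard probability space whose definable sets are Borel, so that~\eqref{eq:pairing} still makes sense.

Some sequences, such as dense random graphs, have no modeling limit. Two general existence statements were nevertheless put forward in~\cite{NO19}:
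\begin{itemize}
\item[(A)] a modeling limit always exists if only formulas with at most one free variable are considered \cite[Theorem~3.2]{NO19};
\item[(B)] every \emph{residual} $\FO$-convergent sequence, that is, one in which balls of fixed radius become negligible, has a modeling limit \cite[Conjecture~1.1]{NO19}.
\end{itemize}
Statement (B) was deduced from (A), whose proof turned out to have a gap. The corrigendum~\cite{Cor} leaves (A) undecided and records (B) as an open conjecture. The main application was recovered by Braunfeld, \NOdM{}~\cite{BNO}, who obtained modeling limits for all \emph{monadically stable} classes.

Gehrke, Jakl and Reggio~\cite{GJR} showed that a limit of Stone pairings is a \emph{type}, in a compact logic whose quantifiers bound the probability of a formula. A modeling limit resembles a model of this type. To construct modeling limits, we use Henkin's method: name witnesses, complete the theory, and take the term model.

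The obvious difficulty is that term models are countable, and so carry only atomic measures. We therefore run the construction once for each point of a space of types, in a Borel way, and amalgamate the results. The space of types then carries the measure. Everything depends on the amalgamation, for which locality or stability suffices, while dependence does not.

\subsection*{Our contribution}
We decide both (A) and (B), and remove the word ``monadically'' from the theorem of~\cite{BNO}.
\begin{itemize}
\item Conjecture (B) is true (Theorem~\ref{t:residual}).
\item Every $\FO$-convergent sequence with a stable limit theory $T$ has a modeling limit. A single $\omega$-saturated model of $T$ carries all these limits, and it is saturated if $T$ is superstable (Theorems~\ref{t:borel-model} and~\ref{t:stable}).
\item Statement (A) is false, even for graphs with a dependent (NIP) limit theory (Theorem~\ref{t:counter}).
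\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{s:prel} collects the background, and Section~\ref{s:henkin} the Henkin constructions. These are applied to residual sequences in Section~\ref{s:residual} and to stable ones in Section~\ref{s:stable}. The counterexample occupies Section~\ref{s:counter}. The verification that its theory is dependent plays no role in the refutation of~(A), and is given in Appendix~\ref{s:nip}.

\section{Preliminaries}\label{s:prel}
\paragraph{\emph{Notation.}} Signatures are countable and structures are non-empty. Single letters may denote tuples, and enumerations may have repetitions. Compact groups carry their Haar probability measure.

\subsection{Spaces of types}
For a theory $T$ and a countable set $V$ of variables, $\Typ_V(T)$ is the compact metrisable space of complete types in $V$. We write $\Typ_k(T)$ if $V=\{v_1,\dots,v_k\}$, and $\Typ_k(M)$ for types with parameters in a model $M$. A type is \emph{finitely satisfiable} in a set $A$ if each of its formulas has a solution in $A$.

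A complete theory is \emph{stable} if for each formula $\phi(x,y)$ there is a $k\geq1$ such that no model contains tuples $(e_i,b_i)_{0\le i\le k}$ with $\phi(e_i,b_j)\Leftrightarrow j<i$. It is \emph{dependent} if for each $\phi(x,y)$ the sets $\phi(M,b)$ in a model $M$ form a family of finite VC-dimension. Stable theories are dependent. We use the following facts about a stable theory, inside a large saturated model \cite[Chapters~7--8]{TZ}.
\begin{itemize}
\item[(S1)] Every type over a set $A$ has a global non-forking extension $p$. For each $\phi$, the set $\{b\mid\phi(x,b)\in p\}$ is definable and has finitely many conjugates over $A$.
\item[(S2)] A type over a model $M$ has exactly one non-forking extension to any $B\supseteq M$, and this is its only extension that is finitely satisfiable in $M$. Non-forking is transitive.
\end{itemize}
A stable theory is \emph{superstable} if each $1$-type is a non-forking extension of its restriction to some finite set.

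\subsection{Borel structures and modelings}
Every standard Borel space has a Borel linear order. We also need the following facts about such spaces \cite[14.12, 15.2, 17.25, 18.1, 21.10]{Kec}.
\begin{itemize}
\item[(D1)] An injective Borel map has Borel image and Borel inverse. A map with analytic graph is Borel.
\item[(D2)] If $f\colon X\to Y$ is Borel and $m$ is a Borel probability measure on $Y$, then $f(X)$ is $m$-measurable. If it is conull, some Borel $g\colon Y\to X$ satisfies $f(g(y))=y$ almost everywhere.
\item[(D3)] If $E\subseteq X\times Y$ is Borel, then so is the map $x\mapsto m\{y\mid (x,y)\in E\}$.
\end{itemize}

A structure on a standard Borel space is \emph{Borel} if its basic relations and operations are Borel, and \emph{totally Borel} if all its definable sets are. A \emph{modeling} is a totally Borel structure $L$ with a Borel probability measure $\nu$, and we set $\SP{\phi,L}:=\nu^{k}(\phi(L))$. It is a \emph{modeling limit} of $(A_n)$ if $\SP{\phi,L}=\lim_n\SP{\phi,A_n}$ for all $\phi$. It is a \emph{modeling $\FO_1$-limit} if this holds for all $\phi$ with at most one free variable. In both cases $L$ satisfies the \emph{limit theory}, the complete theory consisting of the sentences true in all but finitely many $A_n$.

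\subsection{Limits as types}\label{s:limits-types}
The logic of~\cite{GJR} has basic sentences $\mathbb P_{\geq q}\,\phi$ and $\mathbb P_{<q}\,\phi$, for $\phi$ first-order and $q\in[0,1]$ rational. A finite structure $A$ satisfies them when $\SP{\phi,A}\geq q$ and $\SP{\phi,A}<q$, respectively. By \cite[Sections~4--6]{GJR}, the $0$-types of this logic form a compact space, metrisable for countable signatures. This space maps continuously onto the space of finitely additive probability measures on first-order formulas, sending the type of $A$ to $\SP{-,A}$.

Thus any sequence of finite structures has a subsequence converging to a $0$-type. This subsequence is $\FO$-convergent, and if the type contains $\mathbb P_{<q}\,\phi$, the limiting density of $\phi$ is at most $q$.

For an $\FO$-convergent sequence with limit theory $T$, the limiting densities define a finitely additive measure on the clopen subsets of $\Typ_k(T)$. We write $m_k$ for its extension to a Borel probability measure.

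\section{Henkin constructions over spaces of types}\label{s:henkin}
We begin by observing that the usual Henkin construction depends on its input in a Borel way.

\begin{lem}\label{l:henkin}
Let $T$ be a theory, $V$ a countable set of variables, and $w=(w_i)_{i\in\N}$ fresh variables. For $z$ in a standard Borel space $Z$, let $\Sigma_z$ be a set of formulas in $V$ consistent with $T$. Suppose that $\{z\mid\phi\in\Sigma_z\}$ is Borel for each $\phi$. Then there is a Borel map $H\colon Z\to\Typ_{V\cup w}(T)$ with $\Sigma_z\subseteq H(z)$ such that, in any realisation of $H(z)$, the values of $w$ enumerate an elementary substructure containing the values of $V$.
\end{lem}
\begin{proof}
List the formulas $\phi_j(x)$ whose other free variables are in $V\cup w$. Choose distinct $i_j$ such that $w_{i_j}$ does not occur in $\phi_0,\dots,\phi_j$. The axioms $\exists x\,\phi_j\to\phi_j(w_{i_j})$ are jointly consistent with $T\cup\Sigma_z$, since the witnesses can be chosen successively.

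Complete this set by going through a fixed list of all formulas in $V\cup w$, adding each one if this preserves consistency, and its negation otherwise. By compactness, consistency of $\Sigma_z$ with a fixed set of formulas is a Borel condition on $z$. Hence, by induction, each decision is Borel in $z$. The last assertion follows from the Tarski--Vaught test and the axioms for the formulas $x=v$, with $v\in V$.
\end{proof}

Our constructions directly control only the distribution of $1$-types. The next lemma, which abstracts arguments from~\cite{NO16,BNO}, says when this is enough.

\begin{lem}\label{l:reduction}
Let $(A_n)$ be $\FO$-convergent with limit theory $T$. For each $k\geq1$, let $I_k\subseteq\Typ_k(T)$ be a Borel set with $m_k(I_k)=1$ on which the projection $\Typ_k(T)\to\Typ_1(T)^k$ is injective. Let $L\models T$ be a modeling in which the type of a random element has law $m_1$, and the type of a random $k$-tuple lies almost surely in $I_k$, for every $k$. Then $L$ is a modeling limit of $(A_n)$.
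\end{lem}
\begin{proof}
Let $m_k'$ be the law of the type of a random $k$-tuple of $L$. It projects to $m_1^k$. So does $m_k$, because $\SP{\bigwedge_i\phi_i(v_i),A_n}=\prod_i\SP{\phi_i,A_n}$. Both measures are concentrated on $I_k$, where the projection is a Borel isomorphism onto its image by (D1). Hence $m_k'=m_k$.
\end{proof}

In the dependent case the probabilistic quantifiers admit witnesses too. Finitely many constants are then needed, in place of one.

\begin{lem}\label{l:witnesses}
Let $(A_n)$ be $\FO$-convergent with dependent limit theory. There are a countable set $C$ of new constants and expansions $A_n^+$ such that, for each formula $\phi(x,y)$ of the expanded signature, with $x$ a single variable:
\begin{enumerate}
\item if $y$ is empty, there is a $c\in C$ such that all $A_n^+$ satisfy $\exists x\,\phi\to\phi(c)$;
\item for each rational $q\in(0,1]$ there are $c_1,\dots,c_\ell\in C$ such that all but finitely many $A_n^+$ satisfy
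$\mathbb P_{<q}\,\big(\phi(x,y)\wedge\bigwedge_{j}\neg\phi(c_j,y)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat one formula at a time and to close off in $\omega$ rounds. Item~1 is clear. For item~2, regard the constants already occurring in $\phi$ as further parameter variables. A sentence of the limit theory then bounds the VC-dimension of the family of sets $\phi(A_n^+,b)$, for all large $n$. By the $\epsilon$-net theorem~\cite{HW}, there is an $\ell$, depending only on $q$ and this bound, such that some $\ell$ points of $A_n$ meet every member of the family of density at least $q$. Name these points $c_1,\dots,c_\ell$. For each value of $y$, the solutions $x$ of the formula in item~2 now have density less than $q$. Averaging over $y$ gives the claim.
\end{proof}

\section{Limits of residual sequences}\label{s:residual}
In this section the signature $\sigma$ is relational. Distances and components refer to the Gaifman graph, in which two elements are adjacent if they occur together in a tuple of some relation. A sequence $(A_n)$ is \emph{residual} if, for every $r$, the largest proportion of $A_n$ contained in a ball of radius $r$ tends to $0$. The same then holds for the reducts to any finite $\sigma'\subseteq\sigma$, where bounds on distances are definable.

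Recall Gaifman's theorem~\cite{Gai}. Over a finite relational signature, every formula is equivalent to a Boolean combination of
\begin{itemize}
\item \emph{$r$-local formulas}, whose quantifiers are relativised to the balls of radius $r$ around the free variables, and
\item \emph{basic local sentences}, asserting that an $r$-local formula $\psi(v)$ has $\ell$ solutions at pairwise distances greater than $2r$.
\end{itemize}
Moreover, on tuples with pairwise distances greater than $2r+1$, an $r$-local formula is equivalent to a Boolean combination of local formulas in one variable each.

\begin{thm}\label{t:residual}
Every residual $\FO$-convergent sequence has a modeling limit.
\end{thm}
\begin{proof}
Let $T$ be the limit theory and $M$ a countable model of $T$. Let $Z\subseteq\Typ_1(T)$ be the support of $m_1$, the closed conull set of types all of whose formulas have positive limiting density. Lemma~\ref{l:henkin}, with $\Sigma_p=p$, provides for each $p\in Z$ an enumerated model $M_p$ with a distinguished realisation of $p$, its \emph{root}. Let $K_p$ be the component of the root, and form the disjoint union of structures
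\[
L:=M\sqcup\bigsqcup_{(p,t)\in Z\times[0,1]}K_p .
\]

\emph{$L$ is totally Borel.} Represent each element of $K_p$ by its least index in the enumeration. Equality, the basic relations and membership in $K_p$ can be read off $H(p)$ in a Borel way. So $L$ is a Borel structure on a Borel subset of $M\sqcup(Z\times[0,1]\times\N)$. In a local formula the quantifiers range over the summands containing the free variables, and so amount to countable unions and intersections over indices. Thus local formulas define Borel sets, and by Gaifman's theorem all formulas do.

\emph{$L$ is a model of $T$.} We show that $L$ and $M$ agree on each basic local sentence, given by $\psi$, $r$ and $\ell$ in a finite signature $\sigma'$. This is clear if $\psi$ has no solution in any $K_p$. Otherwise, some $K_p$ contains a solution at a finite distance $d$ from the root, measured in a finite signature $\sigma''\supseteq\sigma'$. The formula $\chi(v)$ asserting that $v$ has such a solution within distance $d$ belongs to $p$, so it has positive limiting density.

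If the sentence fails in $A_n$, then $\psi(A_n)$ is covered by fewer than $\ell$ balls of radius $2r$, and $\chi(A_n)$ by fewer than $\ell$ balls of radius $2r+d$. By residuality this is impossible for large $n$. So the sentence holds in $M$, and therefore in $L$.

\emph{The measure.} The root of a copy of $K_p$ satisfies the same local formulas in $L$ as in $M_p$. As both structures are models of $T$, it has type $p$ in $L$. Let $\nu$ be the image of $m_1\times\text{Lebesgue}$ under the map sending $(p,t)$ to the root of the corresponding summand.

Let $I_k$ be the closed set of types of tuples whose entries lie in distinct components. It is $m_k$-conull by residuality, and its members are determined by their $1$-types by Gaifman's theorem. A random tuple of $L$ almost surely has its entries in distinct summands, so Lemma~\ref{l:reduction} applies.
\end{proof}

\section{Limits of stable sequences}\label{s:stable}
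Fix a complete stable theory $T$ with infinite models, and work in a sufficiently saturated and homogeneous model. A union of independent models need not be a model, as vector spaces show. We shall therefore attach a model to every finite set of types.

\subsection{Systems of models}
The following is a form of Shelah's stable systems \cite[Section~XII.2]{She}. Lemmas~\ref{l:unique} and~\ref{l:extend} are versions of his amalgamation results, which we prove in the form we need.

\begin{defi}
Let $I$ be a non-empty family of finite sets, closed under subsets. An \emph{$I$-system} is a family $(a_s)_{s\in I}$ of $\N$-indexed tuples such that $a_s$ enumerates an elementary substructure $M_s$, we have $M_r\subseteq M_s$ whenever $r\subseteq s$, and the following holds.
\begin{itemize}
\item[(R)] Let $\phi(b_1,\dots,b_n)$ hold, where $\phi$ has no parameters and $b_j$ is a tuple from $M_{s_j}$. Then for every $\xi$ there are tuples $b_j'$ from $M_{s_j\setminus\{\xi\}}$ satisfying $\phi$, with $b_j'=b_j$ whenever $\xi\notin s_j$.
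\end{itemize}
\end{defi}

Given a set $s$, we may apply (R) repeatedly to move each $b_j$ into $M_{s_j\cap s}$, leaving it fixed if $s_j\subseteq s$. Applied to equality, this gives $M_s\cap M_t=M_{s\cap t}$. It also gives the following, where $s\neq\emptyset$ has all its proper subsets in $I$ and $M_{<s}:=\bigcup_{r\subsetneq s}M_r$.
\begin{itemize}
\item[(R$'$)] If $b$ is a tuple from $\bigcup\{M_t\mid t\in I,\ t\not\supseteq s\}$, then $\tp(b/M_{<s})$ is finitely satisfiable in $M_{<s}$. If $s\in I$, so is $\tp(b/M_s)$.
\end{itemize}

\begin{lem}\label{l:definition}
Let $p$ be a global non-forking extension of a type over $A$, and let $\phi(x,y)$ be a formula. There is a formula $\theta(y)$ over $A$ such that $\theta(b)$ implies $\phi(x,b)\in p$, and the converse holds whenever $\tp(b/A)$ is finitely satisfiable in $A$.
\end{lem}
\begin{proof}
By (S1), the intersection and the union of the conjugates of $\{b\mid\phi(x,b)\in p\}$ are defined by formulas $\theta$ and $\theta'$ over $A$. All conjugates contain the same tuples from $A$. So $\theta'\wedge\neg\theta$ has no solution in $A$, and belongs to no type that is finitely satisfiable in $A$.
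\end{proof}

\begin{lem}\label{l:unique}
The type of an $I$-system is determined by the types of its subfamilies $(a_r)_{r\subseteq s}$, for $s\in I$.
\end{lem}
\begin{proof}
We may assume that $I$ is finite, and argue by induction on its size, the case $I=\{\emptyset\}$ being trivial. Let $s$ be maximal in $I$, and consider two systems with the same data. After applying an automorphism they agree on $I\setminus\{s\}$, and the remaining tuples $a_s,a_s'$ have the same type over $M_{<s}$.

Given $\phi$, apply Lemma~\ref{l:definition} to this type. Then $\phi(a_s,y)\leftrightarrow\theta(y)$ holds for all tuples from $M_{<s}$. By (R$'$) it holds for all tuples from $\bigcup_{t\neq s}M_t$. The same is true of $a_s'$, so $a_s$ and $a_s'$ have the same type over this union.
\end{proof}

\begin{lem}\label{l:extend}
Let $(a_t)_{t\in I}$ be a system, and let $s\notin I$ be a finite set whose proper subsets are in $I$. Suppose that $a$ enumerates an elementary substructure containing $M_{<s}$. Then some realisation $a_s$ of $\tp(a/M_{<s})$ extends the family to an $(I\cup\{s\})$-system.
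\end{lem}
\begin{proof}
Let $p$ be a global non-forking extension of $\tp(a/M_{<s})$, and let $a_s$ realise its restriction to $\bigcup_{t\in I}M_t$. To check (R), write the given formula as $\phi(e,b)$, where $e$ collects the tuples with index $s$ and $b$ collects the others. Lemma~\ref{l:definition} yields a formula $\theta(y,c)$ with $c$ from $M_{<s}$. We assign to each entry of $c$ an index $r\subsetneq s$ such that it lies in $M_r$. By (R$'$), $\theta(b,c)$ holds.

If $\xi\notin s$, apply (R) for $I$ to $\theta(b,c)$. This fixes $c$ and produces $b'$ with $\theta(b',c)$. Hence $\phi(e,b')$ holds, as required.

If $\xi\in s$, take $k$ for $\phi$ as in the definition of stability. As $p$ is consistent, the formula
\[
\chi(c):=\quad\forall y_1\dots y_k\,\Big(\bigwedge_j\theta(y_j,c)\to\exists x\bigwedge_j\phi(x,y_j)\Big)
\]
holds. Apply (R) for $I$ to $\theta(b,c)\wedge\chi(c)$. We obtain $b'$ and $c'$, with $c'$ in $N:=M_{s\setminus\{\xi\}}$. It remains to find $e'$ in $N$ with $\phi(e',b')$.

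Suppose there is none. We choose $e_0,b_0,\dots,e_k,b_k$ in $N$, in this order. By $\chi(c')$ we can pick $e_i$ with $\phi(e_i,b_j)$ for all $j<i$. We then pick a solution $b_i$ of $\theta(y,c')\wedge\bigwedge_{j\leq i}\neg\phi(e_j,y)$. One exists in $N$, because this formula has parameters in $N$ and is satisfied by $b'$. Now $\phi(e_i,b_j)\Leftrightarrow j<i$, contradicting the choice of $k$.
\end{proof}

\subsection{The Borel model and its measures}
We now index a system by a space of types, each point of which requests its own realisation. Call a tuple $(b_1,\dots,b_k)$ \emph{independent} over a model $N$ if each $\tp(b_j/Nb_1\dots b_{j-1})$ is finitely satisfiable in $N$.

\begin{thm}\label{t:borel-model}
The theory $T$ has a totally Borel model $L$ such that:
\begin{enumerate}
\item $L$ is $\omega$-saturated, and it is saturated if $T$ is superstable;
\item every countable model of $T$ has a copy $N\preceq L$ admitting a Borel map $f\colon\Typ_1(N)\times[0,1]\to L$ such that $f(p,t)$ realises $p$, and the values of $f$ at distinct arguments are independent over $N$.
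\end{enumerate}
\end{thm}
\begin{proof}
Let $v,u$ be disjoint $\N$-indexed tuples of variables, and put $\Xi:=\Typ_{v\cup u}(T)\times[0,1]$. Write $q_\xi(v,u)$ for the first coordinate of $\xi\in\Xi$. We build a system indexed by all finite subsets of $\Xi$ such that
\begin{equation}\label{eq:request}
\text{if $\xi\notin s$ and $q_\xi(a_s,u)$ is consistent, then it is realised in $M_{s\cup\{\xi\}}$.}
\end{equation}

\emph{The types.} By induction on $n=|s|$ we define the type $P_s$ of a system $(a_r)_{r\subseteq s}$, extending $P_r$ for each $r\subseteq s$. A Borel linear order on $\Xi$ identifies $s$ with $\{1,\dots,n\}$. So for fixed $n$ all $P_s$ lie in one space of types, and we require $s\mapsto P_s$ to be Borel. Let $P_\emptyset$ be the type of any enumerated countable model.

Let $n\geq1$. There is exactly one type $Q_s$ of a system on the proper subsets of $s$ that extends all the $P_r$ with $r\subsetneq s$. Uniqueness is Lemma~\ref{l:unique}. For existence, add the sets $r$ in order of size. When $r$ is reached, Lemma~\ref{l:unique} shows that the tuples already placed below $r$ have the type prescribed by $P_r$, and so Lemma~\ref{l:extend} applies.

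The types of systems on a fixed finite index family form a Borel set. Indeed, they are described by countably many conditions, each saying that if a certain formula belongs to the type, then so does one of countably many others. By (D1), applied to the restriction map, $Q_s$ is a Borel function of $(P_r)_{r\subsetneq s}$, and hence of $s$.

For each $\xi\in s$ such that $q_\xi$ restricts on $v$ to the type of $a_{s\setminus\{\xi\}}$, add to $Q_s$ the formulas $q_\xi(a_{s\setminus\{\xi\}},u^\xi)$, using a separate copy $u^\xi$ of $u$. The resulting set is consistent and depends on $s$ in a Borel way. Apply Lemma~\ref{l:henkin}, use $w$ for $a_s$, and discard the variables $u^\xi$. This defines $P_s$. It is the type of a system by Lemma~\ref{l:extend}, applied to the family of proper subsets of $s$.

\emph{The model.} Well-order the finite subsets of $\Xi$ so that smaller sets come first. The argument used for $Q_s$ realises all $P_s$ in a single system, since unions of chains of systems are systems. This system satisfies~\eqref{eq:request}, and the directed union $L:=\bigcup_sM_s$ is a model of $T$.

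Call $(s,i)$ a \emph{name} of the $i$-th entry of $a_s$. Names form a standard Borel space. Whether a formula holds at names $(s_1,i_1),\dots,(s_k,i_k)$ is recorded in $P_{s_1\cup\dots\cup s_k}$, and is thus a Borel condition. As $M_s\cap M_t=M_{s\cap t}$, each element has a unique name for which $s$ is minimal and then $i$ is least. These names form a Borel set, which we identify with $L$. So $L$ is totally Borel.

\emph{Realising types.} Fix $s$, and a non-trivial closed interval $J\subseteq[0,1]$ avoiding the second coordinates of the members of $s$. For $p\in\Typ_1(M_s)$ and $t\in J$, put $\xi(p,t):=(q,t)$, where $q$ is the type of $(a_s,(c,c,\dots))$ with $c\models p$. The map $\xi$ is continuous and injective, and misses $s$. By~\eqref{eq:request} we may define $g(p,t)$ as the first entry of $a_{s\cup\{\xi(p,t)\}}$ realising $p$. The map $g$ is Borel, and (R) shows that
\begin{equation}\label{eq:generic}
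\text{the type of $g(p,t)$ over $\textstyle\bigcup\{M_r\mid\xi(p,t)\notin r\}$ is finitely satisfiable in $M_s$.}
\end{equation}

(1) Every finite subset of $L$ lies in some $M_s$, so $L$ is $\omega$-saturated. Suppose $T$ is superstable, and consider a $1$-type over $B\subseteq L$ with $|B|<2^{\aleph_0}$. Extend it to a type over $L$. The extension does not fork over some $M_s$; let $p$ be its restriction to $M_s$. Fewer than $2^{\aleph_0}$ points of $\Xi$ occur in the chosen names of the elements of $B$, so some $\xi(p,t)$ does not occur. By~\eqref{eq:generic} and (S2), $g(p,t)$ realises the given type. As $|L|\leq2^{\aleph_0}$, the model is saturated.

(2) Take $\xi$ such that $q_\xi$ is the type of $a_\emptyset$ followed by an enumeration of an elementary copy of the given model. By~\eqref{eq:request} there is a copy $N\preceq M_s$, where $s=\{\xi\}$. The $1$-types over $M_s$ that are finitely satisfiable in $N$ form a closed set, and by (S2) restriction maps it bijectively onto $\Typ_1(N)$. The inverse $p\mapsto p'$ is therefore continuous. Identify $J$ with $[0,1]$ and put $f(p,t):=g(p',t)$. Independence over $N$ follows from~\eqref{eq:generic} and transitivity of non-forking.
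\end{proof}

To obtain the measure, we let the witnesses for the probabilistic quantifiers select $N$.

\begin{thm}\label{t:stable}
Every $\FO$-convergent sequence with a stable limit theory $T$ has a modeling limit. If $T$ has infinite models, the limit can be taken to be the structure $L$ of Theorem~\ref{t:borel-model}, with a suitable measure.
\end{thm}
\begin{proof}
If $T$ has a finite model, then $T$ specifies the number of solutions of every formula, and this model with the uniform measure is a limit.

Otherwise, take the expansions $A_n^+$ of Lemma~\ref{l:witnesses}, and pass to a subsequence converging to a $0$-type as in Section~\ref{s:limits-types}. It suffices to find a modeling limit of this subsequence. By item~1 of that lemma, the constants name a countable model $N\models T$, and the new limit theory is its elementary diagram. So the measures $m_k$ live on $\Typ_k(N)$.

Let $I_k$ consist of the types of tuples independent over $N$. By (S2) and induction on $k$, these types are determined by their $1$-types. The complement of $I_k$ is a countable union of closed sets, each defined by a partial type
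\[
\{\phi(v_j,v_1,\dots,v_{j-1})\}\cup\{\neg\phi(c,v_1,\dots,v_{j-1})\mid c\in C\}.
\]
By item~2 of Lemma~\ref{l:witnesses}, such a set has measure at most $q$ for every $q>0$. Hence $m_k(I_k)=1$.

Embed $N$ in $L$ as in Theorem~\ref{t:borel-model}, and let $\nu$ be the image of $m_1\times\text{Lebesgue}$ under $f$. Random arguments of $f$ are almost surely distinct, so Lemma~\ref{l:reduction} applies.
\end{proof}

For example, all modules are stable, so every $\FO$-convergent sequence of finite abelian groups, or of finite modules over a fixed countable ring, has a modeling limit. The theorem also covers rook's graphs and $1$-subdivided cliques, which are interpretable in pure sets but do not form monadically stable classes.

\section{A sequence without modeling limits}\label{s:counter}
Let $\Z_3$ be the ring of $3$-adic integers. As $2\Z$ is dense in $\Z_3$, translation by $2$ is ergodic. Hence no measurable map $\Z_3\to\Z/2$ changes its value almost everywhere under $h\mapsto h+1$. The finite quotients of $\Z_3$ very nearly have such a map, namely parity. We store the parity of each residue in a double cover of an expander, where measure can detect it but first-order logic cannot.

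\subsection{The finite structures}
Let $g_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $g_2=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By Sanov's theorem, they freely generate a subgroup $F$ of finite index in $\SL_2(\Z)$. Put $G:=\SL_2(\Z_3)$ and, for $l\geq0$,
\[
X_l:=\Z/3^l,\qquad Y_l:=\SL_2(\Z/3^l),\qquad E_l:=X_l\times Y_l\times\Z/2 .
\]
Let $\prt(x)\in\Z/2$ be the parity of the least non-negative representative of $x\in X_l$. Then
\begin{equation}\label{eq:parity}
\prt(x+1)+\prt(x)=1\iff x\neq-1 .
\end{equation}
Define permutations of $E_l$ by
\[
z(x,y,j)=(x,y,j+1),\quad t(x,y,j)=(x+1,y,j),\quad s_i(x,y,j)=(x,g_iy,j+\prt(x)),
\]
for $i=1,2$. The involution $z$ commutes with the others, and~\eqref{eq:parity} gives
\begin{equation}\label{eq:anti}
s_i\,t\,e=z\,t\,s_i\,e\quad\text{whenever the first coordinate of $e$ is not $-1$.}
\end{equation}

The universe of $B_n$ is the disjoint union of the set $\{0,\dots,n\}$ of \emph{levels} and the sets $X_l,Y_l,E_l$ for $l\leq n$. Its signature is finite and relational. It names the four sorts (levels, $X$, $Y$ and $E$), the order on levels, and the graphs of the following maps:
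\begin{itemize}
\item the level of an element, the group operations of $X_l$ and $Y_l$, and the maps sending $l$ to $1\in X_l$ and to $g_1,g_2\in Y_l$;
\item the reduction of an element of $X_l$ or $Y_l$ to a given level $l'\leq l$;
\item the map $d$ sending two elements of the same $X_l$ or $Y_l$ to the largest level at which their reductions agree;
\item the projections $E_l\to X_l$ and $E_l\to Y_l$, and the permutations $z,t,s_1,s_2$.
\end{itemize}

Let $T^*$ be the limit theory of any $\FO$-convergent subsequence of $(B_n)$. It is dependent by Proposition~\ref{p:nip}. In a model of $T^*$, call a level \emph{standard} if it has finitely many predecessors. The top level $\top$ is not standard. At standard levels, $X_l$ and $Y_l$ are canonically the finite groups above, since these are generated by $1$ and by $g_1,g_2$, respectively. (The latter holds because $2$ is invertible modulo $3^l$ and elementary matrices generate $Y_l$.) The reductions thus define homomorphisms
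\[
\st\colon X_\top\to\Z_3\qquad\text{and}\qquad\st\colon Y_\top\to G,
\]
which preserve $1$ and the $g_i$. In a Borel model, they and all the maps listed above are Borel, by (D1).

\subsection{Three lemmas on measurable maps}
The first lemma will supply a single non-standard level that works for most points.

\begin{lem}\label{l:minimum}
Let $\lambda$ be a Borel map from a standard probability space to a Borel linear order, and let $0<\epsilon<1$. The set of $\omega_0$ with $\Pr_\omega[\lambda(\omega)<\lambda(\omega_0)]\leq\epsilon$ has positive measure.
\end{lem}
\begin{proof}
Sample $\omega_0,\dots,\omega_n$ independently. By symmetry, $\lambda(\omega_0)$ is a least value among the $\lambda(\omega_j)$ with probability at least $1/(n+1)$. If the lemma failed, this probability would be at most $(1-\epsilon)^n$ by Fubini's theorem. This is absurd for large $n$.
\end{proof}

The second is the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}.

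\begin{lem}\label{l:correction}
Let $K$ be a Borel abelian group, $\kappa\in K$ an element of infinite order, and $\epsilon<1/5$. Let $\alpha\colon\Z_3\to K$ be a Borel map for which each of the identities
\[
\alpha(x+x')=\alpha(x)+\alpha(x'),\qquad\alpha(x+1)=\alpha(x)+\kappa
\]
holds with probability at least $1-\epsilon$. Then there is a Borel map $\rho\colon\Z_3\to K$ with $\rho(h+1)=\rho(h)+\kappa$ for all $h$. All fibres of $\rho$ are null.
\end{lem}
\begin{proof}
Fix $h$ and put $D_h(x):=\alpha(x+h)-\alpha(x)$. With probability at least $1-2\epsilon$,
\[
\alpha(x+h)+\alpha(x')=\alpha(x+x'+h)=\alpha(x)+\alpha(x'+h),
\]
and then $D_h(x)=D_h(x')$. By Fubini's theorem, $D_h$ takes some value $\rho(h)$ with probability at least $1-2\epsilon>1/2$. This value is unique, and $\rho$ is Borel by (D3) and (D1).

We have $D_{h+1}(x)=D_h(x)+\kappa$ with probability at least $1-\epsilon$. As $5\epsilon<1$, some $x$ satisfies this together with $D_h(x)=\rho(h)$ and $D_{h+1}(x)=\rho(h+1)$, which proves the identity. It follows that the integer translates of a fibre are pairwise disjoint, so each fibre is null.
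\end{proof}

The third relies on the following consequence of Selberg's $3/16$ theorem \cite[Sections~4.3--4.4]{Lub}. The Cayley graphs of the images $F_N$ of $F$ in $\SL_2(\Z/N)$, with respect to $g_1,g_2$, are uniform expanders. In particular, there is a $\delta>0$ such that, for all $N$ and all $U\subseteq F_N$ with $|U|=|F_N|/2$, at least $\delta|F_N|$ pairs $(y,i)$ have exactly one of $y,g_iy$ in $U$.

\begin{lem}\label{l:expansion}
Every measurable $u\colon G\to\Z/2$ satisfies $\sum_{i=1,2}\Pr_y[u(g_iy)=u(y)]\geq\delta$.
\end{lem}
\begin{proof}
By approximation in measure, we may assume that $u$ factors through some $Y_l$. Consider the homomorphism $\chi\colon F\to\Z/2$ with $\chi(g_1)=\chi(g_2)=1$. It sends a matrix to half the sum of its off-diagonal entries modulo $2$, so it factors through $F_4$.

For $N=4\cdot3^l$, both $u$ and $\chi$ are therefore defined on $F_N$. Let $U$ be the set where they agree. Multiplication by $g_1^{3^l}$ preserves $u$ and changes $\chi$, so $|U|=|F_N|/2$. Exactly one of $y,g_iy$ lies in $U$ if, and only if, $u(g_iy)=u(y)$. The claim follows because $F_N\to Y_l$ is a surjective homomorphism.
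\end{proof}

\subsection{The obstruction}
We can now show that a Borel model of $T^*$ must omit many $1$-types. In particular, $T^*$ has no $\omega$-saturated Borel model, in contrast with Theorem~\ref{t:borel-model}.

\begin{prop}\label{p:obstruction}
There is no Borel model of $T^*$ in which both maps $\st$ have conull image.
\end{prop}
\begin{proof}
Suppose there is one, and put $\epsilon:=\min(\delta/4,1/6)$. By (D2) there are Borel maps $\alpha\colon\Z_3\to X_\top$ and $\beta\colon G\to Y_\top$ that are right inverse to $\st$ almost everywhere.

\emph{Choosing a level.} For $(x,x',y)\in\Z_3^2\times G$, let $\lambda(x,x',y)$ be the least of the four levels
\[
d\big(\alpha(x+x'),\alpha(x)+\alpha(x')\big),\quad d\big(\alpha(x+1),\alpha(x)+1\big),\quad d\big(\beta(g_iy),g_i\beta(y)\big)\quad(i=1,2).
\]
This is a Borel map. Its value is almost surely non-standard, because the maps $\st$ are homomorphisms. By Lemma~\ref{l:minimum} there is a non-standard level $l$ with $\Pr[\lambda\geq l]\geq1-\epsilon$.

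Replace $\alpha$ and $\beta$ by their reductions to level $l$. The Borel sets
\[
G_i:=\{y\in G\mid\beta(g_iy)=g_i\beta(y)\}
\]
then have measure at least $1-\epsilon$. Lemma~\ref{l:correction} gives a Borel map $\rho\colon\Z_3\to X_l$ with $\rho(h+1)=\rho(h)+1$, such that the set $Z:=\{h\mid\rho(h+k)\neq-1\text{ for all }k\in\Z\}$ is conull.

\emph{Comparing covers.} Two elements of $E_l$ project to $(\rho(h),\beta(y))$, and $z$ exchanges them. Let $c(h,y)$ be the smaller one in a Borel linear order. Define Borel maps $b_i\colon\Z_3\times G_i\to\Z/2$ by
\[
s_i\,c(h,y)=z^{b_i(h,y)}\,c(h,g_iy).
\]
For $h\in Z$ and an integer $k>0$, define a Borel map $u_{h,k}\colon G\to\Z/2$ by
\[
t^k\,c(h,y)=z^{u_{h,k}(y)}\,c(h+k,y).
\]
By~\eqref{eq:anti} we have $s_it^kc(h,y)=z^kt^ks_ic(h,y)$. For $y\in G_i$, expressing both sides in terms of $c(h+k,g_iy)$ gives
\begin{equation}\label{eq:cocycle}
u_{h,k}(y)+u_{h,k}(g_iy)=k+b_i(h,y)+b_i(h+k,y)\pmod 2 .
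\end{equation}

\emph{The contradiction.} Consider pairs of measurable maps $G_1\to\Z/2$ and $G_2\to\Z/2$, with the total measure of disagreement as distance. This pseudometric space is separable, so it is covered by countably many balls of radius $\epsilon/2$. By (D3), their preimages under $h\mapsto(b_1(h,-),b_2(h,-))$ are Borel. Hence there is a Borel set $W\subseteq Z$ of positive measure whose image has diameter at most $\epsilon$.

By ergodicity, $W+2\Z$ is conull and so meets $W+1$. Thus $W$ contains two points $h$ and $h+k$ with $k$ a positive odd integer. By~\eqref{eq:cocycle}, the map $u:=u_{h,k}$ satisfies $u(g_iy)\neq u(y)$ for every $y\in G_i$ with $b_i(h,y)=b_i(h+k,y)$. Therefore
\[
\sum_{i=1,2}\Pr_y[u(g_iy)=u(y)]\leq2\epsilon+\epsilon<\delta,
\]
contradicting Lemma~\ref{l:expansion}.
\end{proof}

\begin{thm}\label{t:counter}
There is an $\FO$-convergent sequence of finite graphs with dependent limit theory that has no modeling $\FO_1$-limit.
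\end{thm}
\begin{proof}
We first show that no $\FO$-convergent subsequence of $(B_n)$ has a modeling $\FO_1$-limit. For each $j$, the proportion of elements of $B_n$ lying in $\bigcup_{l\geq j}E_l$ tends to $1$. The projections of these elements, reduced to level $j$, are equidistributed in $X_j\times Y_j$. Both facts concern formulas with one free variable.

In a modeling $\FO_1$-limit, a random element would therefore lie in $E_l$ for a non-standard $l$, and its reductions would define a Haar distributed point of $\Z_3\times G$. Reduction from the top level is surjective, so both coordinates of this point lie in the images of the maps $\st$. These images are measurable by (D2), hence conull. This contradicts Proposition~\ref{p:obstruction}.

To pass to graphs, repeat coordinates so that all relations of $B_n$ have arity at least $3$. Start with the elements of $B_n$ as vertices. For each tuple of each relation, add a vertex joined to the entries of the tuple by new paths, whose lengths are at least $2$ and encode the relation symbol and the position. Finally, attach $N_n\geq2$ leaves to each element of $B_n$, with $N_n$ so large that the proportion of leaves tends to $1$. Pass to a subsequence along which both the graphs and the $B_n$ are $\FO$-convergent.

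The graphs are uniformly interpretable in the disjoint union of $B_n$ and a pure set of size $N_n$, so their limit theory is dependent by Proposition~\ref{p:nip}. Conversely, $B_n$ is uniformly definable in the graph. Its elements are the neighbours of leaves, and its tuples correspond to the other vertices of degree at least $3$. The neighbour of a uniformly random leaf is a uniformly random element of $B_n$. So a modeling $\FO_1$-limit of the graphs would give one of the $B_n$, by pushing the measure forward along the map from a leaf to its neighbour.
\end{proof}

In arithmetic, parity is definable and the covers are unnecessary. The first step of the proof then answers a question recorded by Kanovei~\cite{Kan}; see Section~\ref{s:related} regarding priority.

\begin{cor}\label{c:pa}
No non-standard Borel model of Peano arithmetic codes every subset of $\N$.
\end{cor}
\begin{proof}
Let $M$ be such a model. Absolute difference, maximum, remainder and greatest common divisor have existentially definable graphs. So they are Borel by (D1), and so is the order. Residues define a Borel additive map $M\to\Z_3$, which is onto because every sequence of ternary digits is coded. Let $\alpha$ be a right inverse almost everywhere, as in (D2), and let $q$ be a non-standard power of $3$. Then
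\[
\lambda(x,x'):=\gcd\big(q,\ |\alpha(x+x')-\alpha(x)-\alpha(x')|,\ |\alpha(x+1)-\alpha(x)-1|\big)
\]
is almost surely a non-standard power of $3$. By Lemma~\ref{l:minimum}, some non-standard $r$ divides it with probability at least $5/6$. Apply Lemma~\ref{l:correction} to the group $[0,r)$ of remainders modulo $r$. Outside the null set $\rho^{-1}(r-1)$, the parity of $\rho(h)$ changes under $h\mapsto h+1$, which is impossible.
\end{proof}

\section{Related work}\label{s:related}
The closest earlier result is that of Braunfeld, \NOdM{}~\cite{BNO}. They realise all $1$-types over a countable model independently in a totally Borel model, using types of enumerated models, and then transfer the measure from the space of types. Section~\ref{s:stable} follows this plan. Their argument relies on the triviality of forking in monadically stable theories. We replace it by a Borel construction of Shelah's stable systems~\cite{She} and by Lemma~\ref{l:witnesses}. That lemma expresses, in the logic of~\cite{GJR}, the known finite satisfiability of pseudofinite counting measures in dependent theories; see \cite[Chapter~7]{Sim}. From~\cite{GJR} we use the notation for probabilistic quantifiers and, to pass to a subsequence, the compactness of the space of types, but not the proof calculus. The reduction of residual sequences to formulas in one variable is due to \NOdM{}~\cite{NO16}.

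Totally Borel models were introduced by Friedman; see~\cite{Ste}. Other Henkin constructions of Borel models appear in~\cite{BL}, and Hjorth and Nies~\cite{HN} showed that Borel theories in uncountable signatures need not have Borel models. To our recollection, E.~Glazer has announced in a seminar talk a measure-theoretic proof of the statement of Corollary~\ref{c:pa}. We have not seen a written account, and claim no priority for that corollary. Such a result also offers a route to refuting (A) through arithmetic, but not within dependent theories, where Theorem~\ref{t:counter} places the counterexample.

Besides the self-correction argument of~\cite{BLR}, Section~\ref{s:counter} draws on two familiar ideas. Hiding a parity in a cover of a graph goes back to Cai, F\"urer and Immerman~\cite{CFI}. Expansion is played against a cyclic factor in Ioana's work on permutation stability of product groups~\cite{Ioa}.

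\section{Conclusion}
Finding a limit object is a question of model existence. For residual sequences and for stable theories, Henkin models can be amalgamated over a space of types, and the answer is positive. For dependent theories a Borel model may be unable even to realise the required $1$-types.

Two questions remain. We do not know whether every countable stable theory has a saturated totally Borel model. Our systems are indexed by finite sets, which is why superstability enters Theorem~\ref{t:borel-model}. It would also be interesting to identify the dependent theories that have an $\omega$-saturated Borel model. Section~\ref{s:counter} suggests that their finite covers will play a part in the answer.

\appendix
\section{Dependence of the limit theory}\label{s:nip}
We keep the notation of Section~\ref{s:counter}. The \emph{base} of a structure consists of the levels and the sorts $X$ and $Y$, with the basic relations among them. The base of $B_n$ is interpretable in the field $\Q_3$, uniformly in the parameter $3^n$. The theory of $\Q_3$ is dependent \cite[Appendix~A]{Sim}, so the base of a model of $T^*$ is dependent. We must show that the double covers add no independence.

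Let $\Phi$ be the free group on $z,t,s_1,s_2$. In any model of $T^*$ it acts on $E$. It also acts on the pairs $(x,y)\in X_l\times Y_l$, through the homomorphism $\Phi\to\Z\times F$ that kills $z$, sends $t$ to the generator of $\Z$, and sends $s_i$ to $g_i$. The projection $\pi$ from $E$ to pairs is equivariant, and its fibres are the orbits of $z$. Automorphisms of the base commute with the action on pairs.

\begin{lem}\label{l:stabiliser}
Let $\gamma$ be an automorphism of the base of a model of $T^*$. If $e,e'\in E$ satisfy $\pi(e')=\gamma(\pi(e))$, then $e$ and $e'$ have the same stabiliser in $\Phi$.
\end{lem}
\begin{proof}
If the level of $e$ is standard, then $\gamma$ fixes $\pi(e)$. So $e'\in\{e,ze\}$, and the claim holds because $z$ commutes with the action.

Suppose the level is non-standard. A non-trivial element of $\Z\times F$ fixes no pair at any sufficiently high level of any $B_n$, and hence no pair at a non-standard level. So we need only consider words $w$ with trivial image in $\Z\times F$. Such a word contains an even number $2r$ of letters $s_i^{\pm1}$, and acts in every $B_n$ by
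\[
(x,y,j)\mapsto\Big(x,\ y,\ j+k_0+\sum_{a=1}^{2r}\prt(x+k_a)\Big),
\]
where the integers $k_0,\dots,k_{2r}$ depend only on $w$. Group the summands in pairs. By~\eqref{eq:parity}, the sum is determined by the truth values of finitely many equations $x+k=-1$, through a rule independent of $n$ and of the level. The same rule decides whether $w$ fixes an element in a model of $T^*$, and $\gamma$ preserves these equations.
\end{proof}

\begin{prop}\label{p:nip}
The theory $T^*$ is dependent.
\end{prop}
\begin{proof}
We may use sorted variables. Call a formula \emph{simple} if it is either a formula of the base, applied to base variables and projections of $E$-variables, or an equation $wv=v'$ between $E$-variables, with $w\in\Phi$. Simple formulas have finite VC-dimension for every partition of their variables. For the first kind this holds because the base is dependent, and for the second because $w$ is a bijection. Finite VC-dimension is preserved by Boolean combinations. By compactness, it therefore suffices to show that two finite tuples $a,b$ satisfying the same simple formulas have the same type.

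Work in a special model of $T^*$ whose cardinality has uncountable cofinality. It is $\omega$-saturated, and its base is again special, hence strongly $\omega$-homogeneous \cite[Section~10.4]{Hod}. So an automorphism $\gamma$ of the base sends the base entries and projections of $a$ to those of $b$.

In each $\Phi$-orbit of $E$ choose a point $e$, and a point $e'$ with $\pi(e')=\gamma(\pi(e))$. If the orbit meets $a$, take $e=a_i$ and $e'=b_i$ for some $i$. By Lemma~\ref{l:stabiliser}, the assignment $we\mapsto we'$ is a well-defined bijection between the orbits of $e$ and $e'$. Orbits in $E$ correspond bijectively to orbits of pairs, and $\gamma$ permutes the latter. So these bijections combine with $\gamma$ into an automorphism of the whole model. If $a_j=wa_i$ then $b_j=wb_i$, and therefore this automorphism sends $a$ to $b$.
\end{proof}

\end{document}
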